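\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{\bf On target-space Lorentz invariance\\ of world-volume supersymmetric membrane actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which static-gauge membrane actions can have both $\N=1$ world-volume supersymmetry and the non-linearly realised Lorentz symmetry of a flat $D$-dimensional target space. Target-space supersymmetry and $\kappa$-symmetry are not assumed, and extra massless multiplets are allowed. For local actions without cubic vertices we show that such a theory with $m$ scalar multiplets exists if and only if $D\le 11$ and $m$ is a multiple of $1,2,4,4,8,8,8,8$ for $D=4,\dots,11$. The partners of the transverse coordinates always carry half-integer transverse spin, which excludes a spinning membrane for $D\ge5$. Without extra multiplets only $D=4,5,7,11$ remain. An action with the derivative counting of the Dirac action is then the BST supermembrane action, to all orders in the fields, up to a local field redefinition. In particular, the $\N=1$ action of Tseytlin and Wang has no Lorentz-invariant completion for any $D\geq 6$. We also give the one-loop four-scalar amplitude for the general $\N=1$ extension of the Dirac quartic vertex.
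\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Loop computations for the M2 brane in flat space \cite{ST,BRT,TW2} start from the static-gauge form of the Bergshoeff--Sezgin--Townsend (BST) action \cite{BST}. This action exists for $D=4,5,7,11$ \cite{AETW}. After gauge fixing it has 3d supersymmetry inherited from the target space \cite{BST,AGIT}. It is natural to ask whether this is the only way for a relativistic membrane to have world-volume supersymmetry.

For strings there is a second way, the NSR formulation. A membrane analog was proposed in \cite{HT}, and it was shown in \cite{nogo} that such an action cannot be built by super-Poincar\'e tensor calculus. That argument does not cover other constructions (cf.\ \cite{LR}).

Tseytlin and Wang \cite{TW} approached the question directly in the static gauge. They found an $\N=1$ extension of the quartic term of the Dirac action for any $D$. It agrees with the quartic BST vertex for $D=4,5$ but not for $D=7,11$, the difference being a separate $\N=1$ invariant built from a constant 4-form $U^{ijkl}$. This leaves open whether their action, or some other $\N=1$ action, is the beginning of a new membrane theory.

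Here we will answer this question by imposing the target-space Lorentz symmetry. Let $n=D-3$, and let $m\ge n$ be the total number of massless $\N=1$ scalar multiplets. Under the assumptions (a)--(c) of section \ref{s2} we will show the following.
\begin{itemize}
\item[(I)] A theory with given $(n,m)$ exists if and only if $n\le8$ and $m$ is a multiple of $d_n$, where
\begin{equation}\label{dn}
\begin{array}{c|cccccccc}
D=n+3&4&5&6&7&8&9&10&11\\ \hline
d_n&1&2&4&4&8&8&8&8
\end{array}
\end{equation}
It then has at least $\N=n$ supersymmetry. For $m=n$ this leaves $D=4,5,7,11$.
\item[(II)] For $D\ge5$ the fermions cannot all belong to tensor representations of the transverse rotation group. For $D\ge 6$ no choice of higher-order terms makes the $\N=1$ action of \cite{TW} Lorentz invariant.
\item[(III)] Suppose that $m=n$ and that each term with $n_B$ scalars and $n_F$ fermions has $n_B+\frac12n_F$ derivatives. Then a local field redefinition turns the action into the static-gauge BST action, to all orders in the fields.
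\end{itemize}
In case (III) target-space supersymmetry is therefore a consequence of the assumptions. The three statements concern classical actions, understood as formal power series in the fields.

The list $D=4,5,7,11$ is the familiar brane scan. Its usual derivations take the fermions to be target-space spinors, or match the transverse coordinates to a single extended supermultiplet \cite{AETW,Duff}. Neither is assumed here. The closest results with similar input that we know of are in four world-volume dimensions. There a single chiral multiplet with DBI soft behaviour leads to the 6d super-Poincar\'e algebra \cite{RSW}, and its amplitudes can be found recursively \cite{EHJP}. We will borrow the momentum rescaling of \cite{CKNST} in the proof of (III). The proof of (I) uses arguments of the Coleman--Mandula \cite{CM} and Nahm \cite{Nahm} type.

In section \ref{s2} we will define the class of actions. In section \ref{s3} we will find the general $\N=1$ quartic vertex, and in section \ref{s4} the condition imposed on it by Lorentz symmetry. Statements (I) and (II) are derived in section \ref{s5} and statement (III) in section \ref{s6}. Section \ref{s7} is about the one-loop S-matrix. Spinor identities and two facts about free fields are collected in the appendices.

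\section{Supersymmetric membrane actions in static gauge}\label{s2}

We consider $m$ real scalars $\phi^I$ and $m$ Majorana fermions $\psi^I$ in 3d, with auxiliary fields eliminated. The first $n\geq1$ scalars are the transverse coordinates, $\phi^i=X^i$. Lower-case flavour indices run from 1 to $n$ and capital ones from 1 to $m$.

Actions, symmetries and field redefinitions are power series in the fields with finitely many derivatives at each order. Symmetries may depend polynomially on $\sigma^a$. We write $O(k)$ for terms of degree $k$ or higher in the fields, and $\approx$ for equality on solutions of the free equations. Our assumptions are:
\begin{itemize}
\item[(a)] The action is 3d Poincar\'e invariant and has no mass terms or cubic vertices,
\begin{equation}\label{act}
S=T\int d^3\sigma\,\big[\LL_2+O(4)\big]\ ,\qquad \LL_2=-\tfrac12\del_a\phi^I\del^a\phi^I+i\bar\psi^I\gamma^a\del_a\psi^I\ .
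\end{equation}
\item[(b)] It has a supersymmetry
\begin{equation}\label{susy}
\delta_\ve\phi^I=i\bar\ve\psi^I+O(2)\ ,\qquad \delta_\ve\psi^I=-\tfrac12\del_a\phi^I\gamma^a\ve+O(2)\ .
\end{equation}
\item[(c)] For each $i$ and each constant vector $\alpha_a$ it has a symmetry
\begin{equation}\label{lor}
\delta_{\alpha,i}\,\phi^K=\delta^{iK}\,\alpha\cdot\sigma+O(2)\ ,\qquad \delta_{\alpha,i}\,\psi^K=O(2)\ ,
\end{equation}
and these close on shell on the Lorentz algebra $so(1,n+2)$:
\begin{equation}\label{alg}
[\delta_{\alpha,i},\delta_{\beta,j}]=\delta^{ij}\,\ell_{\alpha,\beta}+(\alpha\cdot\beta)\,J^{ij}\ .
\end{equation}
Here $\ell_{\alpha,\beta}=(\alpha\cdot\sigma)\,\beta\cdot\del-(\beta\cdot\sigma)\,\alpha\cdot\del+\frac12\gamma^{ab}\alpha_a\beta_b$ is a 3d Lorentz transformation, with the last term absent for scalars. The $so(n)$ generators act as $J^{ij}\phi=J_B^{ij}\phi+O(2)$ and $J^{ij}\psi=J_F^{ij}\psi+O(2)$ with constant real $m\times m$ matrices, and $X^k$ is a vector,
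\begin{equation}\label{JB}
(J_B^{ij})_{kL}=\delta^{ik}\delta^{jL}-\delta^{jk}\delta^{iL}\ .
\end{equation}
\end{itemize}
The signs in \eqref{alg},\eqref{JB} are those produced by the symmetry $\delta_{\alpha,i}X^k=\delta^{ik}\alpha\cdot\sigma+X^i\,\alpha\cdot\del X^k$ of the Dirac action. The matrices $J_B^{ij}$ and $J_F^{ij}$ are antisymmetric because they preserve $\LL_2$. The representation $J_F$ is left free. So are all the $O(2)$ terms, which may include compensating gauge transformations of any covariant parent action.

The gauge-fixed BST actions satisfy (a)--(c) with $m=n=1,2,4,8$. Their cubic vertices vanish \cite{ST}, and any one of the residual supersymmetries takes the form \eqref{susy} in a suitable basis of fermions (cf.\ \cite{TW}). A Lorentz rotation in the $(a,i)$ plane is accompanied by a reparametrization and a $\kappa$-transformation with parameters linear in the fields. These affect the physical fields only at $O(2)$, giving \eqref{lor}.

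Two remarks will be used throughout. First, if a symmetry has no field-independent term, then by (a) its linear part leaves the quartic vertex invariant on shell. Second, let us define the weight of a vertex as
\begin{equation}\label{w}
w=(\text{number of derivatives})-n_B-\tfrac12n_F\ .
\end{equation}
The linear parts of $\delta_\ve$ and $J^{ij}$ do not mix different weights, so they preserve the $w=0$ quartic vertex separately. All terms of the Dirac and BST actions have $w=0$. In sections \ref{s3}--\ref{s5} the action may contain terms of any other weight as well.

\section{General $\N=1$ quartic vertex}\label{s3}

Quartic terms that vanish on shell can be removed by a cubic field redefinition (see appendix \ref{aB}), which preserves (a)--(c). The $w=0$ quartic vertex can then be written as
\begin{align}
\LL_4={}&a^{IJ,KL}\big(\tfrac14\del_a\phi^I\del_b\phi^J\del^a\phi^K\del^b\phi^L-\tfrac18\del_a\phi^I\del^a\phi^J\del_b\phi^K\del^b\phi^L\big)\nonumber\\
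&-\tfrac i2\,\del_a\phi^I\del_b\phi^J\,\bar\psi^K\big(G^{IJ}_{KL}\,\gamma^a\del^b+H^{IJ}_{KL}\,\epsilon^{abc}\del_c\big)\psi^L+\LL_{\psi^4}\ .\label{L4}
\end{align}
Here $a$ is symmetric in each pair of indices and under exchange of the pairs, $G$ is symmetric in each pair, and $H$ is antisymmetric in each pair.

To see that \eqref{L4} is general, evaluate it on plane waves $e^{p_r\cdot\sigma}$, $r=1,\dots,4$, with flavours $I,J,K,L$ and complex null momenta adding up to zero. A fermion carries a spinor $u_r$ with $\slashed p_ru_r=0$. Set
\begin{equation}
x_1=p_2\cdot p_3\ ,\qquad x_2=p_3\cdot p_1\ ,\qquad x_3=p_1\cdot p_2\ ,\qquad x_1+x_2+x_3=0\ .
\end{equation}
From \eqref{eps} we have $\epsilon^{abc}p_{1a}p_{2b}p_{4c}\,\bar u_3u_4=x_3\,\bar u_3\slashed p_1u_4$, and thus
\begin{align}
\A_{\phi\phi\phi\phi}&=-2\big(a^{JK,IL}x_2x_3+a^{KI,JL}x_3x_1+a^{IJ,KL}x_1x_2\big)\ ,\label{AB}\\
\A_{\phi\phi\psi\psi}&=-if_3\,\bar u_3\slashed p_1u_4\ ,\qquad f_3=G^{IJ}_{KL}(x_2-x_1)+2H^{IJ}_{KL}\,x_3\ .\label{AF}
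\end{align}
Any four-derivative scalar vertex is a quadratic polynomial in the $x_r$, and the three products in \eqref{AB} are a basis of these. Any three-derivative vertex with two fermions is a combination of $\epsilon^{abc}p_{1a}p_{2b}p_{4c}\,\bar u_3u_4$ and $x_r\,\bar u_3\slashed p_1u_4$, so it has the form \eqref{AF}. The index symmetries follow from Bose and Fermi statistics.

Let us now impose \eqref{susy}. Denote by $f_1$ and $f_2$ the results of simultaneous cyclic permutations of $(1,2,3)$ and $(I,J,K)$ in $f_3$. The part of the variation with three scalars and one fermion vanishes when
\begin{equation}\label{ward}
\A_{\phi\phi\phi\phi}\,u_4=\tfrac12(f_1y_1+f_2y_2+f_3y_3)\ ,\qquad y_1=\slashed p_1\slashed p_2u_4\ ,\quad y_2=\slashed p_2\slashed p_3u_4\ ,\quad y_3=\slashed p_3\slashed p_1u_4\ .
\end{equation}
Since $(\slashed p_1+\slashed p_2+\slashed p_3)u_4=0$, we have $y_1=y_3-2x_2u_4$ and $y_2=y_3+2x_1u_4$. For generic momenta $y_3\in\ker\slashed p_3$ and $u_4\in\ker\slashed p_4$ are independent, so \eqref{ward} splits into
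\begin{equation}\label{two}
f_1+f_2+f_3=0\ ,\qquad\qquad \A_{\phi\phi\phi\phi}=x_1f_2-x_2f_1\ .
\end{equation}
Define $U^{IJKL}=2H^{IJ}_{KL}+G^{JK}_{IL}-G^{KI}_{JL}$. The first equation reads $U^{JKIL}x_1+U^{KIJL}x_2+U^{IJKL}x_3=0$, i.e.\ $U$ is cyclic in its first three indices. Using this to eliminate $H$ we find
\begin{equation}
x_1f_2-x_2f_1=-2\big(G^{JK}_{IL}x_2x_3+G^{KI}_{JL}x_3x_1+G^{IJ}_{KL}x_1x_2\big)\ .
\end{equation}
Comparison with \eqref{AB} gives
\begin{equation}\label{sol}
G^{IJ}_{KL}=a^{IJ,KL}\ ,\qquad\qquad 2H^{IJ}_{KL}=a^{IK,JL}-a^{JK,IL}+U^{IJKL}\ .
\end{equation}
The tensor $U$ is then antisymmetric in $IJ$ and in $KL$. Being also cyclic in $IJK$, it is totally antisymmetric.

There is no further freedom in $\LL_{\psi^4}$. Two supersymmetric vertices with the same $a$ and $U$ differ by an invariant four-fermion term. Its variation is the same term evaluated on $u_1=-\frac12\slashed p_1\ve$. This is the general solution of the Dirac equation, so the term vanishes on shell. Thus {\it a supersymmetric $w=0$ quartic vertex is determined by its bosonic part and one constant 4-form.}

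For $m=n$ the Dirac action has $a^{ij,kl}=\delta^{ij}\delta^{kl}$. Setting $U=0$ in \eqref{sol} reproduces eq.\ (3.10) of \cite{TW}. The $U$ term is the invariant of appendix B of \cite{TW}, and we see that it is the only possible addition.

Supersymmetry by itself puts no restriction on $n$, even at higher orders. In terms of real superfields $\Phi^i$, let $K^{ij}\propto{\rm D}^\alpha\Phi^i{\rm D}_\alpha\Phi^j$ be normalized so that the top component of $K^{ii}$ is the free Lagrangian. Following the pattern used for non-standard kinetic terms in \cite{K}, consider
\begin{equation}\label{closed}
\LL=\Big[K^{ij}\int_0^1d\tau\,\sqrt{\det(1+\tau h)}\;\big[(1+\tau h)^{-1}\big]^{ij}\Big]_{\bar\theta\theta}\ ,\qquad h^{ij}=\del_a\Phi^i\del^a\Phi^j\ .
\end{equation}
At $\psi=0$ the auxiliary fields enter quadratically and can be set to zero. Then $K^{ij}$ contributes $-\frac12h^{ij}$, the integrand is a total $\tau$ derivative, and $\LL=1-\sqrt{\det(1+h)}$ is the Dirac Lagrangian. The action is $O(n)$ invariant, so $U=0$. Hence \eqref{closed} is an all-order supersymmetric completion of the action of \cite{TW} for every $n$. The restrictions found below cannot be obtained without (c).

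\section{Constraints from target-space Lorentz symmetry}\label{s4}

We will now show that (c) implies
\begin{equation}\label{GH}
G^{ij}_{KL}=\delta^{ij}\delta_{KL}\ ,\qquad\qquad H^{ij}=J_F^{ij}\ .
\end{equation}
This is what one expects if the fermions couple to the induced metric and to the normal connection, as in the coset construction (see \cite{Mohsen} for strings). We derive it directly, so as not to assume that the transformations have the coset form.

Suppressing the fermion flavour indices, the equation of motion following from \eqref{act},\eqref{L4} is
\begin{equation}\label{eom}
\slashed\del\psi=\tfrac12g_{ab}\gamma^a\del^b\psi+\tfrac14(\del^bg_{ab})\gamma^a\psi+\tfrac12H^{IJ}\epsilon^{abc}\del_a\phi^I\del_b\phi^J\del_c\psi+\dots\ ,\qquad g_{ab}=G^{IJ}\del_a\phi^I\del_b\phi^J\ .
\end{equation}
A symmetry maps solutions to solutions. Varying \eqref{eom} under \eqref{lor} and keeping the terms quadratic in the fields, we get an equation for the quadratic part $\delta^{(2)}_{\alpha,i}\psi$ of the transformation:
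\begin{equation}\label{d2eq}
\slashed\del\,\delta^{(2)}_{\alpha,i}\psi\approx\Big\{G^{iJ}\big[\tfrac12(k\cdot p)\slashed\alpha+\tfrac12(\alpha\cdot p)\slashed k+\tfrac14(\alpha\cdot k)\slashed k\big]+H^{iJ}\epsilon^{abc}\alpha_ak_bp_c\Big\}\phi^J\psi\ .
\end{equation}
Here $k$ and $p$ stand for derivatives acting on $\phi^J$ and on $\psi$.\footnote{We keep the part of $\delta^{(2)}\psi$ in which the number of derivatives minus the number of explicit $\sigma$'s is one. Only this part contributes to the terms in the commutator that scale like the linear part of the right-hand side of \eqref{alg}. Quartic vertices with $w\ne0$ source the other parts.} Using \eqref{eps} and \eqref{id2} one checks that \eqref{d2eq} is solved by
\begin{align}
\delta^{(2)}_{\alpha,i}\psi={}&G^{iJ}\big[\phi^J\alpha\cdot\del+\tfrac12\alpha\cdot\del\phi^J-\tfrac14\gamma^{ab}\alpha_a\del_b\phi^J\big]\psi\nonumber\\
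&+\tfrac12H^{iJ}\big[\gamma^{ab}\alpha_a\del_b\phi^J-\alpha\cdot\del\phi^J\big]\psi\ ,\label{d2}
\end{align}
where only the derivative in the first term acts on $\psi$. The difference of two solutions is a quadratic local expression obeying the free Dirac equation, so it vanishes on shell (appendix \ref{aB}). Thus \eqref{d2} is unique on shell.

The part of $\delta_{\alpha,i}\delta_{\beta,j}\psi$ linear in the fields is found by substituting the free solution $\phi^J=\delta^{iJ}\alpha\cdot\sigma$ into $\delta^{(2)}_{\beta,j}\psi$. It equals
\begin{equation}
G^{ij}\big[(\alpha\cdot\sigma)\,\beta\cdot\del+\tfrac12\alpha\cdot\beta+\tfrac14\gamma^{ab}\alpha_a\beta_b\big]\psi+\tfrac12H^{ij}\big[\gamma^{ab}\alpha_a\beta_b+\alpha\cdot\beta\big]\psi\ .
\end{equation}
Subtracting the same expression with $(\alpha,i)\leftrightarrow(\beta,j)$ we obtain
\begin{equation}
[\delta_{\alpha,i},\delta_{\beta,j}]\psi\approx G^{ij}\,\ell_{\alpha,\beta}\,\psi+(\alpha\cdot\beta)\,H^{ij}\psi+O(2)\ ,
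\end{equation}
and comparison with \eqref{alg} gives \eqref{GH}. As a check, the BST vertex in eq.\ (4.10) of \cite{TW} has $H^{ij}=\frac12\Gamma^{ij}$, which is the spinor generator.

The uniqueness of \eqref{d2} fails in 2d, where a product of left-moving fields is again a free field. The argument therefore does not apply to the spinning string.

\section{Extended supersymmetry and allowed dimensions}\label{s5}

Combining \eqref{sol}, \eqref{GH} and \eqref{JB} we get the two relations on which this section rests:
\begin{equation}\label{key}
a^{ij,KL}=\delta^{ij}\delta^{KL}\ ,\qquad\qquad (J_F^{ij})_{kL}=\tfrac12(J_B^{ij})_{kL}+\tfrac12U^{ijkL}\ .
\end{equation}
Let $n\geq2$. Since $U^{121L}=U^{122L}=0$, the generator $J^{12}$ rotates $(\psi^1,\psi^2)$ by half the angle by which it rotates $(X^1,X^2)$. So $J_F^{12}$ has eigenvalues $\pm\frac i2$, which do not occur in tensor representations of $SO(n)$. This is the first part of (II). Whatever its covariant action may be, a spinning membrane with vector fermions in $D\geq5$ has no flat vacuum satisfying (a)--(c).

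\subsection{New supercharges}

For a real $m\times m$ matrix $q$ define the linear transformation
\begin{equation}
Q_q(\ve):\qquad \delta\phi=i\bar\ve\,q^T\psi\ ,\qquad \delta\psi=-\tfrac12\,q\,\del_a\phi\,\gamma^a\ve\ .
\end{equation}
The linear part of \eqref{susy} has $q=q_1\equiv\mathbb I$. Its commutator with $J^{ij}$ has $q=J_B^{ij}-J_F^{ij}$. The theory thus has $n-1$ further fermionic symmetries, whose linear parts are given by the antisymmetric matrices
\begin{equation}\label{qj}
q_j=2\big(J_B^{1j}-J_F^{1j}\big)\ ,\qquad (q_j)_{kL}=\delta^{1k}\delta^{jL}-\delta^{jk}\delta^{1L}-U^{1jkL}\ ,\qquad j=2,\dots,n\ .
\end{equation}
We claim that they form a Clifford algebra,
\begin{equation}\label{cliff}
q_jq_k+q_kq_j=-2\delta_{jk}\,\mathbb I\ ,\qquad j,k=2,\dots,n\ .
\end{equation}

To prove this, fix $j,k$ and consider the symmetric matrix $M=q_jq_k+q_kq_j+2\delta_{jk}\mathbb I$. From \eqref{qj} we have $(q_jq_k)_{1L}=(q_k)_{jL}=-\delta^{jk}\delta^{1L}-U^{1kjL}$. The $U$ term drops out on symmetrizing in $j,k$, so $M_{1L}=0$.

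Next, for any two matrices $q,q'$ the identity \eqref{fierz} gives
\begin{align}
[Q_q(\ve_1),Q_{q'}(\ve_2)]\,\phi&=\tfrac i2(\bar\ve_1\gamma^a\ve_2)\,(q^Tq'+q'^Tq)\,\del_a\phi\ ,\nonumber\\
[Q_q(\ve_1),Q_{q'}(\ve_2)]\,\psi&\approx\tfrac i2(\bar\ve_1\gamma^a\ve_2)\,(qq'^T+q'q^T)\,\del_a\psi\ .\label{QQ}
\end{align}
It follows that the on-shell vertex \eqref{AB} is invariant under $\delta\phi=M\del_a\phi$. This means that $\sum_rp_r\,M_{(r)}\A_{\phi\phi\phi\phi}=0$, where $M_{(r)}$ acts on the $r$-th flavour index. For generic 3d momenta the only linear relation among the $p_r$ is $\sum_rp_r=0$. Hence $M_{(1)}\A_{\phi\phi\phi\phi}=M_{(3)}\A_{\phi\phi\phi\phi}$, and the coefficient of $x_1x_2$ gives
\begin{equation}
M_{II'}\,a^{I'J,KL}=M_{KK'}\,a^{IJ,K'L}\ .
\end{equation}
For $I=J=1$ the left-hand side vanishes, while by \eqref{key} the right-hand side is $M_{KL}$. Thus $M=0$, proving \eqref{cliff}.

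By \eqref{QQ} and \eqref{cliff}, the matrices $q_1,\dots,q_n$ generate $\N=n$ supersymmetry without central charges on the free fields. For the action of \cite{TW} we have $U=0$. If $n\ge3$ the third row of $q_2$ in \eqref{qj} then vanishes, contradicting $q_2^2=-\mathbb I$. This completes the proof of (II).

\subsection{The bound $D\le11$}

The relations \eqref{cliff} can be solved for any $n$ if $m$ is large enough. The bound on $n$ comes from the partial waves of the quartic vertex.

View the $w=0$ vertex as an operator on the free two-particle states with total momentum $(\sqrt s,0,0)$, and let $W$ be its image. The operator commutes with rotations and with the $2n$ supercharges, so $W$ is invariant under them. Also $W\neq0$, since $a^{11,11}=1$ and the $X^1X^1\to X^1X^1$ amplitude is a non-zero multiple of $s^2+t^2+u^2$.

Write $p_r=\lambda_r\lambda_r$ and $u_r\propto\lambda_r$ in terms of commuting two-component spinors. Each component of a $w=0$ quartic vertex is a Lorentz-invariant polynomial of degree 8 in the $\lambda_r$. It is therefore a quartic polynomial in the brackets $\langle rr'\rangle=\epsilon^{\alpha\beta}\lambda_{r\alpha}\lambda_{r'\beta}$. At scattering angle $\varphi$ the brackets $\langle12\rangle$ and $\langle34\rangle$ are constant, and the others are proportional to $\cos\frac\varphi2$ or $\sin\frac\varphi2$. Only the harmonics $e^{ij\varphi}$ with $|j|\le2$ can appear. Hence $W$ is spanned by states of spin $-2\le j\le2$.

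In this frame the supercharges combine into operators $Q_A^\pm$, $A=1,\dots,n$, of spin $\pm\frac12$. They can be normalized so that $\{Q_A^+,Q_B^-\}=\delta_{AB}$ and $\{Q_A^\pm,Q_B^\pm\}=0$. A state of lowest spin $j_0$ in $W$ is annihilated by all $Q_A^-$. Acting on it with $Q_1^+\cdots Q_n^+$ gives a non-zero state in $W$ of spin $j_0+\frac n2$. Therefore $\frac n2\le4$, i.e.
\begin{equation}
D=n+3\le11\ .
\end{equation}
This is the usual spin counting for supermultiplets \cite{Nahm}. Here the restriction to spin 2 follows from the number of derivatives in the Dirac quartic vertex and is not an extra assumption.

For $n\le8$, a set of $n-1$ real $m\times m$ matrices obeying \eqref{cliff} exists only if $m$ is a multiple of the number $d_n$ in \eqref{dn}, which is the dimension of the irreducible Clifford modules (see, e.g., \cite{Baez}). This proves the necessity part of (I).

Conversely, let $m=\nu d_n$. Take $\nu$ decoupled copies of the BST action in dimension $d_n+3\geq n+3$, each with tension $T/\nu$. Let one supersymmetry and the subalgebra $so(1,n+2)$ act diagonally on the copies, and let $X^i$ be the first $n$ centre-of-mass coordinates. Then (a)--(c) hold, which completes the proof of (I).

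\subsection{Branes with $p>2$}

The same conclusion restricts $p$-branes with $p\geq3$ whose only fields are the $n=D-p-1$ transverse scalars and their spin-$\frac12$ partners. Assume the $(p+1)$-dimensional versions of (a)--(c), with $\delta_{\alpha,i}$ commuting with the translations orthogonal to $\alpha$. Dimensional reduction gives a membrane with $m=n$, so $n=1,2,4$ or $8$.

Scalar supermultiplets exist only for $p\le5$. They require $n$ to be even for $p=3$ and a multiple of 4 for $p=4,5$ \cite{Duff}. If $n=8$, reduction to four dimensions gives four Weyl fermions, on which $so(8)$ acts non-trivially by \eqref{key}. This is impossible, since $so(8)$ is simple and has larger dimension than $u(4)$. The remaining cases are $(p,D)=(3,6),(3,8),(4,9),(5,10)$, which are exactly those found in \cite{AETW} from target-space supersymmetry.

\section{Equivalence to the BST action}\label{s6}

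In this section $m=n$, so that $n=1,2,4$ or $8$.

\subsection{Quartic order}

Let $e_i$ be the standard basis of $\mathbb R^n$. Define a bilinear product by $e_1\circ y=y$ and $e_j\circ y=-q_jy$ for $j\ge2$. By \eqref{qj} we have $e_j\circ e_1=e_j$, so $e_1$ is a two-sided unit. By \eqref{cliff} we have $|x\circ y|=|x|\,|y|$.

Hurwitz's theorem states that a real algebra with a unit and such a Euclidean norm is isometrically isomorphic to $\mathbb R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$ (see \cite{Baez}). An $O(n-1)$ rotation of the multiplets $(X^i,\psi^i)$ therefore brings the $q_j$ to a fixed standard form. This fixes
\begin{equation}
J_F^{1j}=J_B^{1j}-\tfrac12q_j\ ,\qquad\qquad J_F^{jk}=-[J_F^{1j},J_F^{1k}]\ ,
\end{equation}
and then \eqref{key} fixes $U$ and $a$. By section \ref{s3} the $w=0$ quartic vertex is unique, so it is the BST one. Explicitly, $U=0$ for $n=1,2$ and $U^{ijkl}=\pm\epsilon^{ijkl}$ for $n=4$. For $n=8$ it is the $Spin(7)$-invariant Cayley form, proportional to the spinor bilinear found in \cite{TW}.

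\subsection{All orders}

Let $S$ be the BST action and let $S'$ be any action obeying (a)--(c) in which all terms have $w=0$. We have shown that after a field redefinition they agree through quartic order. Suppose that
\begin{equation}
S'-S=\Delta S_N+O(N+1)\ ,\qquad N\ge5\ ,
\end{equation}
where $\Delta S_N$ has degree $N$ in the fields. We will show that $\Delta S_N$ vanishes on shell. By appendix \ref{aB} it can then be removed by a redefinition of degree $N-1$ that preserves (a)--(c) and the condition $w=0$. Statement (III) follows by induction on $N$.

We first show that $\Delta S_N$ is invariant on shell under the leading parts of \eqref{lor} and \eqref{susy}. Let $\delta$ and $\delta'$ be the corresponding symmetries of $S$ and $S'$. They have the same leading part $\delta^{(e)}$, of degree $e=0$ for \eqref{lor} and $e=1$ for \eqref{susy}. Their difference $\zeta=\delta'-\delta$ is $O(2)$, and $\delta S=\delta'S'=0$ gives
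\begin{equation}\label{ind}
\zeta S+\delta^{(e)}\Delta S_N=O(N+e)\ .
\end{equation}
Suppose that the lowest term $\zeta^{(k)}$ of $\zeta$ has degree $k<N+e-2$. Then \eqref{ind} says that it is a symmetry of the free action $S_2$, so by appendix \ref{aB} it vanishes on shell. A symmetry that vanishes on shell has the form $\zeta^{(k)}\chi^A=\mu^{AB}\,\delta S_2/\delta\chi^B$, where $\chi=(X,\psi)$ and $\mu$ is a graded-antisymmetric local differential operator \cite{triv}. The transformation $\mu^{AB}\,\delta S/\delta\chi^B$ is an exact symmetry of $S$. Subtracting it from $\zeta$ preserves \eqref{ind} and raises $k$. After finitely many steps \eqref{ind} becomes $\delta^{(e)}\Delta S_N=-\zeta^{(N+e-2)}S_2\approx0$, as required.

The commutator of the two leading parts is a constant shift of $\psi^i$. The commutator of the leading part of \eqref{lor} with a translation is a constant shift of $X^i$. So $\Delta S_N$ is invariant on shell under
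\begin{equation}\label{shift}
X^i\to X^i+X_0^i+\alpha^i\cdot\sigma\ ,\qquad\qquad\psi^i\to\psi^i+\psi_0^i\ ,
\end{equation}
with arbitrary constant parameters.

Let $\A(p_r,u_r)$ be a component of the on-shell vertex $\Delta S_N$ with $n_B$ scalars and $n_F$ fermions, now for real momenta. Evaluate the variation \eqref{shift} on wave packets for the legs $2,\dots,N$, concentrated near non-zero and pairwise non-collinear momenta. Their product decays rapidly, so total derivatives drop out. It follows that $\delta^3(\sum_rp_r)\,\A$ vanishes at $p_1=0$ as a distribution in the other momenta. If leg 1 is a scalar, so do its first derivatives in $p_1$. Near such configurations the components of $p_2+\dots+p_N$ can be used as three of the local coordinates. On the support of the delta function we therefore have
\begin{equation}\label{soft}
\A=O(p_1)\quad\text{for a fermionic leg}\ ,\qquad\qquad\A=O(|p_1|^2)\quad\text{for a scalar leg}\ .
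\end{equation}

Now take generic momenta, so that any three are linearly independent, and rescale them as in \cite{CKNST}:
\begin{equation}
p_r(z)=(1-c_rz)\,p_r\ ,\qquad\qquad\sum_rc_r\,p_r=0\ .
\end{equation}
The $c_r$ can be chosen pairwise distinct. Otherwise $c_r=c_{r'}$ would hold on the whole solution space for some pair $r\ne r'$. There would then be a vector $v$ with $v\cdot p_r=-v\cdot p_{r'}=1$ orthogonal to the other $N-2\ge3$ momenta, which is impossible. Adding a common constant we can also make all $c_r$ non-zero.

We keep the spinors $u_r$ fixed, as they still solve the Dirac equation. Then $\A(z)$ is a polynomial in $z$ of degree at most $n_B+\frac12n_F$. By \eqref{soft} it has at least $2n_B+n_F$ zeros, counted with multiplicity, at the points $z=1/c_r$. Hence it vanishes identically, and in particular at $z=0$. This proves (III).

\section{One-loop S-matrix}\label{s7}

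Let us finally see how the 4-form enters the one-loop four-scalar amplitude. We take $m=n$, $a^{ij,kl}=\delta^{ij}\delta^{kl}$ and an arbitrary $U$, without imposing (c). The bosonic loop does not depend on $U$, and tadpoles vanish in dimensional regularization.

In the fermionic bubble the $GG$ and $HH$ terms are flavour-independent integrals multiplied by $\tr(G^{ij}G^{kl})$ and $\tr(H^{ij}H^{kl})$. The mixed terms vanish because $\tr H^{ij}=0$. The two integrals were computed in \cite{ST}. Reading them off from eq.\ (3.15) there, taken at $D=11$, we get for the $s$-channel
\begin{align}
\mathcal M^{(1)}_{f,s}&=\tfrac1{8192}(-s)^{3/2}\Big[n\,(s^2-8tu)\,\delta^{ij}\delta^{kl}+8s(t-u)\,\tau^{ijkl}\Big]\ ,\label{loop}\\
\tau^{ijkl}&\equiv-2\,\tr(H^{ij}H^{kl})=\delta^{ik}\delta^{jl}-\delta^{il}\delta^{jk}+2U^{ijkl}+\tfrac12U^{ijpq}U^{klpq}\ .
\end{align}
Here $s,t,u$ are the Mandelstam variables and factors of $T$ are omitted, as in \cite{ST,TW}. The other two channels follow by crossing.

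For $U=0$ this is the result of \cite{TW}. For the Lorentz-invariant theories $H^{ij}=J^{ij}_F$ is the spinor generator, and
\begin{equation}
\tau^{ijkl}=\tfrac n2\big(\delta^{ik}\delta^{jl}-\delta^{il}\delta^{jk}\big)\pm2\,\delta_{n,4}\,\epsilon^{ijkl}\ .
\end{equation}
The factor $\frac n2$ accounts for both the agreement at $D=5$ and the factor of 4 at $D=11$ observed in \cite{TW}. For $D=7$ the supermembrane amplitude contains in addition the term
\begin{equation}
\mathcal M^{(1)}_{\epsilon}=\pm\tfrac1{512}\,\epsilon^{ijkl}\Big[(-s)^{3/2}s(t-u)+(-t)^{3/2}t(u-s)+(-u)^{3/2}u(s-t)\Big]\ .
\end{equation}
Its sign is set by the $SO(4)$ chirality of the fermions. It is invariant under $SO(4)$ but not $O(4)$, and so lies outside the decomposition into products of Kronecker deltas used in \cite{ST,TW}.

\appendix

\section{Spinor relations}\label{aA}

We use the conventions of \cite{TW}: $\eta_{ab}={\rm diag}(-1,1,1)$, the $\gamma^a$ are real, and
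\begin{equation}
\gamma^a\gamma^b=\eta^{ab}+\gamma^{ab}\ ,\qquad\gamma^{abc}=\epsilon^{abc}\,\mathbb I\ ,\qquad\bar\psi\chi=\bar\chi\psi\ ,\qquad\bar\psi\gamma^a\chi=-\bar\chi\gamma^a\psi\ .
\end{equation}
Let $\slashed p\,u=0$ and $k^2=0$. From $\gamma^a\gamma^b\gamma^c=\gamma^{abc}+\eta^{ab}\gamma^c+\eta^{bc}\gamma^a-\eta^{ac}\gamma^b$ we find, for any vector $\alpha$,
\begin{align}
\epsilon^{abc}\alpha_ak_bp_c\,u&=\big[(\alpha\cdot p)\slashed k-(k\cdot p)\slashed\alpha\big]u\ ,\label{eps}\\
(\slashed k+\slashed p)\,\gamma^{ab}\alpha_ak_b\,u&=\big[(\alpha\cdot k)\slashed k+2(\alpha\cdot p)\slashed k-2(k\cdot p)\slashed\alpha\big]u\ .\label{id2}
\end{align}
The Fierz identity $\ve_2\bar\ve_1=-\frac12\bar\ve_1\ve_2-\frac12(\bar\ve_1\gamma^a\ve_2)\gamma_a$ implies
\begin{equation}\label{fierz}
\gamma^a\ve_2\,(\bar\ve_1\del_a\psi)\approx-(\bar\ve_1\gamma^a\ve_2)\,\del_a\psi\ .
\end{equation}

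\section{Two properties of free 3d fields}\label{aB}

Modulo the free equations, the derivatives of $\phi$ and $\psi$ at a point are totally symmetric multispinors. On a plane wave with $p=\lambda\lambda$ and $u\propto\lambda$ they become the monomials in $\lambda$ of even and odd degree respectively. A local expression therefore vanishes on shell if and only if it vanishes on all superpositions of plane waves.

{\it Absence of non-linear symmetries.} Let $\zeta$ be a local expression of degree $k\ge2$ in the fields, with coefficients polynomial in $\sigma$. Suppose that it obeys the free wave or Dirac equation whenever the fields do. Then $\zeta\approx0$.

Indeed, on $k$ plane waves its multilinear part is $Z(\sigma)\,e^{P\cdot\sigma}$, where $P=\sum_rp_r$ and $Z$ is a polynomial. The top-degree part of $Z$ must be annihilated by $P^2$ or by $\slashed P$. For $k\ge2$ and generic null momenta in 3d we have $P^2\ne0$, so $Z=0$. By continuity $Z=0$ for all momenta.

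{\it Vertices that vanish on shell.} A vertex with $N\ge4$ legs that vanishes on plane waves with $P=0$ is a sum of a total derivative and terms proportional to the free equations. It can thus be removed by a local field redefinition of degree $N-1$.

This is the standard relation between operators and contact amplitudes \cite{HLMM}, and in 3d it can be seen as follows. Total derivatives correspond to the ideal generated by the three components of $P=\sum_r\lambda_r\lambda_r$. The differential of $P$ has rank 3 unless all $\lambda_r$ are proportional, and such solutions of $P=0$ form a set of dimension $N<2N-3$. So $P=0$ is a generically smooth complete intersection and hence is reduced. Every polynomial vanishing on it then belongs to the ideal. For $N\ge5$ this variety is irreducible, because $SO(N,\mathbb C)$ acts transitively on its smooth part. In section \ref{s6} it is therefore enough to consider generic real momenta.

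\end{document}
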